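\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathsf T}
\newcommand{\dhom}{\delta_{\textup{hom}}}

\title{On the computability of homomorphism thresholds\\ and chromatic profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allen, B\"ottcher, Griffiths, Kohayakawa and Morris determined the chromatic threshold of every graph. The corresponding problem has remained open for two finer parameters. The chromatic profile $\delta_\chi(H,k)$ of Erd\H{o}s and Simonovits is the minimum-degree threshold for large $H$-free graphs to be $k$-colourable. Thomassen's homomorphism threshold $\dhom(H)$ is the threshold for them to map to a bounded $H$-free graph. We show that neither problem has an algorithmic solution.

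First, we prove that no algorithm, given a connected graph $H$ and a precision, computes $\dhom(H)$ to that precision. It is undecidable even whether $\dhom(H)$ equals the Tur\'an density of $H$.

Second, we prove that the chromatic profile is uncomputable when both $\chi(H)$ and $k$ are fixed. For instance, no algorithm approximates $\delta_\chi(H,12)$ to within $1/400$ for all $5$-chromatic graphs $H$.
\end{abstract}

\section{Introduction}
\subsection{Background and related work}

How large must the minimum degree of an $H$-free graph be to force it to have few colours? Erd\H{o}s and Simonovits~\cite{ES} raised this question in 1973. It is recorded by the \emph{chromatic profile}
\[
\delta_\chi(H,k):=\inf\bigl\{\alpha\ge0:\text{every large $H$-free $G$ with $\delta(G)\ge\alpha|G|$ has $\chi(G)\le k$}\bigr\},
\]
where $|G|$ is the order of $G$ and ``large'' may depend on $H$, $k$ and $\alpha$. For the triangle, the values are $2/5$ for $k=2$~\cite{AES}, $10/29$ for $k=3$~\cite{Jin}, and $1/3$ for $k\ge4$~\cite{BT}.

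The limit of $\delta_\chi(H,k)$ as $k\to\infty$ is the \emph{chromatic threshold} $\delta_\chi(H)$. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM} proved that it takes only three values for each chromatic number $\chi(H)\ge3$, and that a finite inspection of $H$ decides which one occurs. They left open the problem of determining the whole profile of every graph. Ning, Wang and Xue~\cite{NWX} recently solved the case $k=2$, $\chi(H)=3$.

A second refinement goes back to Thomassen~\cite{Tho}. Write $G\to F$ if there is a homomorphism from $G$ to $F$. The \emph{homomorphism threshold} is
\[
\dhom(H):=\inf\bigl\{\alpha\ge0:\exists\ H\text{-free }F\text{ s.t. every $H$-free $G$ with $\delta(G)\ge\alpha|G|$ has $G\to F$}\bigr\}.
\]
It agrees with the chromatic threshold for cliques~\cite{Luc,GL}, and Oberkampf and Schacht~\cite{OS} asked for its value on other graphs. For odd cycles of length at least five, Ebsen and Schacht~\cite{EbS} proved $\dhom(C_{2k-1})\le\frac1{2k-1}$ and Sankar~\cite{San} proved positivity. Both bounds were improved by Wang, Wang and Xu~\cite{WWX}. Huang, Rong and Shangguan~\cite{HRS} found the exact value for a family of graphs extending the cliques. Gishboliner, Huang and Liu~\cite{GHL} showed that $\dhom$ takes infinitely many values at each chromatic number $\chi(H)\ge3$ and is not monotone under induced subgraphs. We refer to~\cite{HL} for a survey.

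These results exclude a finite list of values for $\dhom$. They leave room for a classification by a more elaborate formula, such as an optimization over finitely many configurations read off from $H$.

\subsection{Our contributions}

We show that no effective classification exists for either parameter. Throughout, $\T$ denotes a Turing machine started on a blank tape.

\paragraph{The homomorphism threshold.}
If $H$ is connected and $\chi(H)=p+1$, then $\dhom(H)\le1-1/p$. Indeed, for $\alpha>1-1/p$ the Erd\H{o}s--Stone theorem leaves only finitely many graphs $G$, and their disjoint union is $H$-free. Our main result says that equality in this bound is undecidable.

\begin{theorem}\label{thm:hom}
From a Turing machine $\T$ one can compute an integer $p$ and a connected graph $H$ with $\chi(H)=p+1$ such that
\[
\dhom(H)=1-\frac1p\ \text{ if $\T$ halts},\qquad
\dhom(H)\le1-\frac1p-\frac1{5p^2|H|}\ \text{ otherwise}.
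\]
\end{theorem}

The gap is explicit, so no algorithm can compute $\dhom(H)$ to a requested precision. One may also let $\T$ search for a contradiction in ZFC. If ZFC is consistent, this gives a specific graph for which $\dhom(H)<1-1/p$ is true but not provable in ZFC.

\paragraph{The chromatic profile.}
Here the chromatic number, the number of colours and the gap can all be fixed in advance.

\begin{theorem}\label{thm:profile}
Fix integers $p\ge4$ and $3p\le k<4p$. From a Turing machine $\T$ one can compute a connected graph $H$ with $\chi(H)=p+1$ such that
\[
\delta_\chi(H,k)=1-\frac1p\ \text{ if $\T$ halts},\qquad
\delta_\chi(H,k)\le1-\frac1p-\frac1{3p^3}\ \text{ otherwise}.
\]
\end{theorem}

For $p=4$ the gap is $1/192$, which gives the example in the abstract. Thus the problem of determining all chromatic profiles has a negative answer, in the sense in which Hatami and Norine~\cite{HN} answered the problem of deciding linear inequalities between homomorphism densities. To our knowledge, no undecidability result was previously known for either parameter.

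\subsection{Overview of the proofs}

\noindent\textbf{From a machine to one forbidden graph.}
We first construct a finite family $\M$ such that a $4$-chromatic $\M$-free graph $\Gamma$ exists if $\T$ halts, while all $\M$-free graphs are $3$-colourable otherwise. We then build a single graph $L_p$ that cannot be split into $p$ pieces that are all $\M$-free, but can be split into $p$ pieces whose only internal edges form any one chosen member of $\M$. By stability, the $p$ parts of a dense $L_p$-free graph are $\M$-free. This leads to Theorem~\ref{thm:profile}.

\medskip
\noindent\textbf{Pseudo-blowups.}
The homomorphism threshold presents a further obstacle: $K_{|H|-1}$ is always an $H$-free target. So we need dense $H$-free graphs with chromatic number at least $|H|$. To bring $|H|$ between $3p$ and $4p$, we join the forbidden graph to many independent triples. But then $H$ appears in the join of $p$ copies of $\Gamma$, which was our source of high chromatic number.

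We overcome this with the pseudo-blowups that Huang, Liu and Rong~\cite{HLR} introduced to study blowup thresholds. Their idea is to blow up a model graph, keep complete pairs at large blocks to secure the minimum degree, and put sparse index patterns between small blocks. The patterns destroy the forbidden graph, while the pigeonhole principle restores the model in any bounded quotient. They use the patterns $i=j$, $i<j$ and $i>j$. We use a pattern on binary strings that leaves at most one edge between any two copies of $\Gamma$. Patterns defined by common prefixes were used earlier in~\cite{HLRX} to force cliques in homomorphic images.

\subsection{Organization of the paper}

Section~\ref{sec:graphs} states the properties of $\M$ and defines the forbidden graphs. The lower bounds are proved in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}. The family $\M$ is constructed in Section~\ref{sec:family}, and Section~\ref{sec:remarks} lists some questions.

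\section{The forbidden graphs}\label{sec:graphs}

Subgraphs need not be induced. We write $G\vee G'$ for the join, and $K[t]$ for the blowup of $K$ with blocks of size $t$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours. The machine enters only through the following statement, proved in Section~\ref{sec:family}.

\begin{prop}\label{prop:family}
From $\T$ one can compute integers $\Delta,R\ge3$ and a family $\M=\{M_1,\dots,M_q\}$ of connected $3$-degenerate graphs, each with at least one edge and at most $R$ vertices, such that the following hold.
\begin{enumerate}[(i)]
\item $\M$ contains a star, and every $\M$-free graph has maximum degree at most $\Delta$.
\item If $\T$ halts, there is an $\M$-free and $K_{3,3}$-free graph $\Gamma$ with $\chi(\Gamma)=4$.
\item If $\T$ does not halt, every $\M$-free graph is $3$-colourable.
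\end{enumerate}
\end{prop}

The next graph forces every colouring to select a member of $\M$. Prescribing colourings by gadgets is a standard technique; see M\"uller~\cite{Mul} for a general result. We use an explicit version in order to control its degeneracy.

\begin{definition}\label{def:selector}
Let $r\ge4$. Start with the disjoint union of $M_1,\dots,M_q$, whose vertices we call \emph{ports}, and a new vertex $z$. The graph $J_r$ is obtained as follows.
\begin{itemize}
\item For each $i\in[q]$, add an $r$-clique $Q_i$ with three distinguished vertices $a_i,s_i,b_i$, and join its other $r-3$ vertices to $z$. Add the edges $za_1$, $zb_q$ and $b_ia_{i+1}$ for $i<q$.
\item For each port $u\in V(M_i)$, add $r-1$ new vertices that form an $r$-clique $Q_u$ with $u$. Join one of them, called $t_u$, to $s_i$, and join the other $r-2$ to $z$.
\end{itemize}
The graph $L_r$ is the blowup of $J_r$ in which ports remain single vertices and all other blocks have size $r\Delta+1$.
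\end{definition}

\begin{lemma}\label{lem:selector}
Let $r\ge4$ and $i\in[q]$.
\begin{enumerate}[(a)]
\item $V(L_r)$ cannot be partitioned into at most $r$ sets that induce $\M$-free graphs.
\item For every $c\in[r]$ there is a colouring $V(J_r)\to[r]$ in which all of $M_i$ has colour $c$ and no edge outside $M_i$ is monochromatic.
\item $J_r-V(M_i)$ is $r$-degenerate, and each of its vertices has at most one neighbour in $M_i$.
\item $L_r$ is connected and $\chi(L_r)=r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), regard such a partition as a colouring with colours in $[r]$. Give each non-port vertex of $J_r$ a colour that occurs at least $\Delta+1$ times in its block, and let ports keep their colours. Each colour class of $L_r$ has maximum degree at most $\Delta$. Hence no edge of $J_r$ with a non-port end is monochromatic. In particular, every one of the cliques in Definition~\ref{def:selector} contains the colour $c$ of $z$.

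Suppose that no vertex $s_j$ has colour $c$. In $Q_1$, only $b_1$ can have colour $c$. Then $a_2$ does not have colour $c$, so $b_2$ does. Continuing in this way, $b_q$ has colour $c$, although it is adjacent to $z$. So some $s_j$ has colour $c$. For each $u\in V(M_j)$, only $u$ can then have colour $c$ in $Q_u$. Thus $M_j$ is monochromatic, a contradiction.

For (b), give colour $c$ to $z$, to $s_i$, to $b_j$ for $j<i$, and to $a_j$ for $j>i$. Each $Q_j$ now has one coloured vertex; give its remaining vertices the other $r-1$ colours. Every edge $b_ja_{j+1}$ has exactly one end of colour $c$, so the colouring is proper so far. Colour $M_i$ with $c$, and colour each other $M_j$ properly, which is possible as $M_j$ is $3$-degenerate.

Now let $u\in V(M_j)$ be a port. If $u$ has colour $c$, give $Q_u-u$ the other $r-1$ colours, choosing for $t_u$ a colour different from that of $s_j$. If $u$ does not have colour $c$, then $j\ne i$, so $s_j$ does not have colour $c$ either. Give $t_u$ colour $c$, and complete $Q_u$ with the $r-2$ colours that remain.

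For (c), list $z$ first, then $Q_1,\dots,Q_q$, then the remaining ports in a $3$-degenerate order, and finally the sets $Q_u-u$. A port has at most three earlier neighbours. Any other vertex has at most one earlier neighbour outside its clique. The second assertion is immediate from the definition.

For (d), connectivity is clear and (a) gives $\chi(L_r)>r$. For the upper bound, apply (b) to a star in $\M$ and give its centre a new colour.
\end{proof}

For Theorem~\ref{thm:profile}, the forbidden graph is $L_p$. For Theorem~\ref{thm:hom} we use the following graph.

\begin{definition}\label{def:H}
Let $r=10R$, $g=3|L_r|$ and $p=r+g$. Let
\[
H:=(L_r\sqcup L_r\sqcup L_r)\vee P_1\vee\dots\vee P_g,
\]
where each $P_i$ is an independent set of size $3$. We call the $g+1$ terms of this join the \emph{factors} of $H$, and the sets $P_i$ its \emph{triples}.
\end{definition}

The graph $H$ is connected, and $\chi(H)=p+1$ by Lemma~\ref{lem:selector}(d). Since $g\ge3r(r\Delta+1)>3r+2R$, we have
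\begin{equation}\label{eq:size}
|H|=4g>3p+2R.
\end{equation}

\section{Lower bound constructions}\label{sec:lower}

In this section $\T$ halts, and $\Gamma$ is the graph from Proposition~\ref{prop:family}(ii). In both theorems the threshold is at most $1-1/p$ by the Erd\H{o}s--Stone theorem, so we need only the reverse inequality.

\subsection{The lower bound in Theorem~\ref{thm:profile}}

Add isolated vertices to $\Gamma$ until it has $N$ vertices, and take the join of $p$ copies of the result. This graph has $pN$ vertices, minimum degree at least $(p-1)N$, and chromatic number $4p>k$. It is $L_p$-free by Lemma~\ref{lem:selector}(a). As $N$ is arbitrarily large, $\delta_\chi(L_p,k)\ge1-1/p$.

\subsection{The lower bound in Theorem~\ref{thm:hom}}

Let $H$, $r$, $g$ and $p$ be as in Definition~\ref{def:H}. Put $m=|\Gamma|^2$ and fix a bijection $\nu\colon V(\Gamma)\times V(\Gamma)\to\mathbb Z_m$.

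\begin{definition}
For positive integers $d$ and $N$, let $I=\{0,1\}^{md}$. The pseudo-blowup $G(d,N)$ has $p$ \emph{parts}. Part $i$ consists of a large block $W_i$ of size $N$ and the vertices $(i,x,\mathbf a)$ with $x\in V(\Gamma)$ and $\mathbf a\in I$. Its edges are the following.
\begin{enumerate}[(1)]
\item $W_i$ is complete to all vertices outside part $i$.
\item $(i,x,\mathbf a)$ is adjacent to $(i,y,\mathbf a)$ whenever $xy\in E(\Gamma)$.
\item For $i<j$, the vertex $(i,x,\mathbf a)$ is adjacent to $(j,y,\mathbf b)$ whenever $\mathbf a\ne\mathbf b$ and the first position at which $\mathbf a$ and $\mathbf b$ differ is congruent to $\nu(x,y)$ modulo $m$.
\end{enumerate}
\end{definition}

For fixed $i$ and $\mathbf a$, the vertices $(i,x,\mathbf a)$ span a copy of $\Gamma$, which we call a \emph{layer}. Each part induces a disjoint union of layers and isolated vertices, and so is $\M$-free and $K_{3,3}$-free. Since $\nu$ is a bijection, there is at most one edge between any two layers.

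\begin{lemma}\label{lem:free}
The graph $G(d,N)$ is $H$-free.
\end{lemma}

\begin{proof}
Suppose that it contains $H$, and colour each vertex of $H$ by the index of its part. Call a colour \emph{shared} if it occurs in two different factors.

\begin{claim}
At most one colour is shared.
\end{claim}

\begin{poc}
Let $u,u'$ have the same colour and belong to different factors. They are adjacent, so they lie in one layer. Suppose that $w,w'$ is such a pair in another colour. At least one of $w,w'$ is in a different factor from $u$, and hence is adjacent to $u$. The same holds for $u'$. This gives two edges between two layers, which is impossible.
\end{poc}

Choose a colour $c$ such that no other colour is shared. Suppose first that no triple is entirely of colour $c$. Then each of the $g$ triples uses a colour that occurs in no other factor. So each copy of $L_r$ uses at most $p-g=r$ colours, contrary to Lemma~\ref{lem:selector}(a).

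Suppose instead that a triple $P$ is entirely of colour $c$. It is complete to the rest of $H$, and part $c$ is $K_{3,3}$-free. Hence at most two vertices outside $P$ have colour $c$. It follows that each of the other $g-1$ triples uses a colour different from $c$, which occurs in no other factor. It also follows that one of the three copies of $L_r$ avoids $c$. This copy uses at most $p-1-(g-1)=r$ colours, and Lemma~\ref{lem:selector}(a) again gives a contradiction.
\end{proof}

The next proof follows the pigeonhole argument of~\cite{HLR}, with a counting step for the new pattern.

\begin{lemma}\label{lem:image}
If $G(d,N)\to F$ and $2^d>|F|^{p|\Gamma|}$, then $F$ contains $H$.
\end{lemma}

\begin{proof}
Let $\phi$ be a homomorphism. For each $\mathbf a\in I$, record the images $\phi(i,x,\mathbf a)$ for all $i$ and $x$. There are fewer than $2^d$ possible records. So there are a set $I_0\subseteq I$ with $|I_0|>2^{(m-1)d}$ and maps $\phi_i\colon V(\Gamma)\to V(F)$ such that
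\[
\phi(i,x,\mathbf a)=\phi_i(x)\qquad\text{for all }i\in[p],\ x\in V(\Gamma),\ \mathbf a\in I_0.
\]
Each $\phi_i$ is a homomorphism by (2).

Fix $i<j$ and $x,y\in V(\Gamma)$. Delete from all strings the $d$ positions congruent to $\nu(x,y)$. As $|I_0|>2^{(m-1)d}$, two distinct strings $\mathbf a,\mathbf b\in I_0$ become equal. Their first difference is at a deleted position, so (3) gives $\phi_i(x)\phi_j(y)\in E(F)$. Thus the sets $\phi_i(V(\Gamma))$ are pairwise complete, and in particular disjoint.

Each of these sets induces a graph that is not $3$-colourable, and therefore contains $K_{1,3}$. Take such a star in $g$ of the sets. Their centres form a clique of size $g=3|L_r|$, in which we embed the three copies of $L_r$. The leaves of the $i$-th star serve as $P_i$. This is a copy of $H$.
\end{proof}

Now let $\alpha<1-1/p$ and let $F$ be any $H$-free graph. Choose $d$ as in Lemma~\ref{lem:image}. The graph $G=G(d,N)$ has $pN+p|\Gamma|2^{md}$ vertices and minimum degree at least $(p-1)N$. So $\delta(G)\ge\alpha|G|$ for large $N$. By the two lemmas, $G$ is $H$-free and $G\not\to F$. Hence $\dhom(H)\ge1-1/p$.

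\section{Proof of the upper bounds}\label{sec:upper}

\subsection{Stability and embedding}

We use two known results.

\begin{theorem}[Alon and Sudakov~\cite{AS}]\label{thm:AS}
Fix a graph $H$ with $\chi(H)=p+1\ge3$ and a real $\alpha>\frac{3p-4}{3p-1}$. Every $n$-vertex $H$-free graph with minimum degree at least $\alpha n$ can be made $p$-partite by deleting $o(n^2)$ edges.
\end{theorem}

\begin{theorem}[Erd\H{o}s~\cite{Erd}]\label{thm:box}
Fix positive integers $s,t$ and a real $\gamma>0$. For large $n$, every subset of $[n]^s$ of size at least $\gamma n^s$ contains a product of $s$ sets of size $t$.
\end{theorem}

\begin{lemma}\label{lem:stab}
Fix $p\ge4$, a graph $H$ with $\chi(H)=p+1$, a positive integer $t$, and $0<\eps\le\frac1{3p^3}$. For large $n$, every $n$-vertex $H$-free graph $G$ with $\delta(G)\ge(1-\frac1p-\eps)n$ has a vertex partition $V_1,\dots,V_p$ with the following properties.
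\begin{enumerate}[(a)]
\item $|V_i|\ge\frac{3n}{4p}$ for all $i$.
\item For $i\ne j$, every vertex of $V_i$ has at least $\frac{9n}{20p}$ neighbours in $V_j$.
\item Let $K$ be a $d$-degenerate graph with $|K|\le|H|$ and a proper colouring $\kappa\colon V(K)\to[p]$. For each $x\in V(K)$, let $A_x\subseteq V_{\kappa(x)}$ have size at least $(d+1)p\eps n$. Then $G$ contains a copy of $K[t]$ in which the block of each $x$ lies in $A_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a partition with the fewest edges inside the parts. As $\eps<\frac1{p(3p-1)}$, Theorem~\ref{thm:AS} shows that there are $o(n^2)$ such edges. Every vertex has at most $(\frac1p+\eps)n$ non-neighbours, counting itself. Hence $|V_i|\le(\frac1p+\eps+o(1))n$ for all $i$. Consequently $|V_i|\ge(\frac1p-(p-1)\eps-o(1))n$, which gives (a).

Let $v\in V_i$ and $j\ne i$. We have $|V_i\cup V_j|\ge(\frac2p-(p-2)\eps-o(1))n$, so $v$ has at least $(\frac1p-(p-1)\eps-o(1))n$ neighbours in $V_i\cup V_j$. At least half of them lie in $V_j$, since otherwise moving $v$ would improve the partition. As $(p-1)\eps<\frac1{12p}$ and $\frac{11}{24}>\frac9{20}$, this gives (b).

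All but $o(n)$ vertices have $o(n)$ neighbours in their own part; call these vertices \emph{typical}. The number of non-neighbours of a typical vertex of $V_i$ outside $V_i$ is at most
\[
\Bigl(\frac1p+\eps\Bigr)n-|V_i|+o(n)\le(p\eps+o(1))n.
\]
Map the vertices $x$ of $K$, in a $d$-degenerate order, to typical vertices of $A_x$, preserving adjacency. At each step there are at least $p\eps n/2$ choices. We obtain $\Omega(n^{|K|})$ homomorphisms. By Theorem~\ref{thm:box}, there are sets $B_x\subseteq A_x$ of size $t|K|$ all of whose transversals are homomorphisms. Pairwise disjoint $t$-subsets of these sets give (c).
\end{proof}

For the rest of the section, $\T$ does not halt.

\subsection{The upper bound in Theorem~\ref{thm:profile}}

Let $\eps=\frac1{3p^3}$, and let $G$ be a large $L_p$-free graph on $n$ vertices with $\delta(G)\ge(1-\frac1p-\eps)n$. Apply Lemma~\ref{lem:stab} with $t=p\Delta+1+R$. By Proposition~\ref{prop:family}(iii), it suffices to show that every $G[V_c]$ is $\M$-free, since then $\chi(G)\le3p\le k$.

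Suppose that $G[V_c]$ contains a copy of $M_i$, which we identify with $M_i$. Let $\kappa$ be the colouring in Lemma~\ref{lem:selector}(b). By Lemma~\ref{lem:selector}(c), the graph $K=J_p-V(M_i)$ is $p$-degenerate. If $x\in V(K)$ has a neighbour $u$ in $M_i$, then $u$ is unique and $\kappa(x)\ne c$, and we put $A_x=N_G(u)\cap V_{\kappa(x)}$. Otherwise we put $A_x=V_{\kappa(x)}$. In both cases,
\[
|A_x|\ge\frac{9n}{20p}>\frac{5n}{12p}\ge(p+1)p\eps n.
\]
Lemma~\ref{lem:stab}(c) gives a copy of $K[t]$. After discarding the at most $R$ vertices of $M_i$ from its blocks, we can combine it with $M_i$ to obtain $L_p$. This contradiction proves the upper bound in Theorem~\ref{thm:profile}.

\subsection{The upper bound in Theorem~\ref{thm:hom}}

Let $H$, $r$, $g$ and $p$ be as in Definition~\ref{def:H}. Put $h=|H|$ and $\eps=\frac1{5p^2h}$; by \eqref{eq:size}, $\eps\le\frac1{3p^3}$. Let $G$ be a large $H$-free graph on $n$ vertices with $\delta(G)\ge(1-\frac1p-\eps)n$. Apply Lemma~\ref{lem:stab} with $t=r\Delta+1+3R$.

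\begin{claim}\label{claim:three}
There are no three vertex-disjoint copies of members of $\M$ such that each lies inside one of $V_1,\dots,V_p$.
\end{claim}

\begin{poc}
Suppose that there are, and let $U$ be the union of their vertex sets, so $|U|\le3R$. Call a part \emph{poor} if it contains fewer than $\frac n{4p}$ common neighbours of $U$. By Lemma~\ref{lem:stab}(a), a poor part contains at least $\frac n{2p}$ vertices that are non-adjacent to some vertex of $U$. Each vertex of $U$ has at most $\frac{3n}{2p}$ non-neighbours. So at most $9R$ parts are poor. Since $r\ge9R+3$, we may relabel the parts so that $V_1,\dots,V_r$ include every poor part and every part meeting $U$.

Assign one copy of $J_r$ to each of the three given subgraphs. Colour it by Lemma~\ref{lem:selector}(b), taking $M_i$ to be that subgraph and $c$ to be the index of its part, and then remove $M_i$. Let $K$ be the disjoint union of the three remainders, joined to a $g$-clique coloured $r+1,\dots,p$. Write $\kappa$ for the resulting proper colouring of $K$.

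For $x$ in the $g$-clique, let $A_x$ be the set of common neighbours of $U$ in $V_{\kappa(x)}$. If $x$ is any other vertex and was adjacent in $J_r$ to a removed port $u$, let $A_x=N_G(u)\cap V_{\kappa(x)}$. In the remaining cases, let $A_x=V_{\kappa(x)}$. The graph $K$ has at most $h$ vertices, so it is $h$-degenerate, and
\[
|A_x|\ge\frac n{4p}\ge(h+1)p\eps n\qquad\text{for all }x.
\]
Lemma~\ref{lem:stab}(c) gives a copy of $K[t]$. Discard $U$ from its blocks and adjoin the three given subgraphs. The result contains $H$, a contradiction.
\end{poc}

Take a maximal collection of vertex-disjoint copies of members of $\M$ lying inside parts. By Claim~\ref{claim:three}, it covers at most $2R$ vertices. Once these are removed, each part is $\M$-free and hence $3$-colourable. By \eqref{eq:size},
\[
\chi(G)\le3p+2R\le h-1.
\]
Thus $G\to K_{h-1}$ whenever $n\ge n_0$, for some $n_0=n_0(H)$. Let $F$ be the disjoint union of $K_{h-1}$ and all $H$-free graphs with fewer than $n_0$ vertices. Since $H$ is connected, $F$ is $H$-free. It witnesses $\dhom(H)\le1-\frac1p-\eps$, as required.

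\section{Proof of Proposition~\ref{prop:family}}\label{sec:family}

Computations have been encoded in graph classes before; see, for example, Braunfeld~\cite{Bra} for forbidden induced subgraphs. In our setting, forbidden subgraphs can exclude an incorrect step of a computation, but cannot require any step to be present. We therefore arrange that every step is needed to prevent a $3$-colouring. We do this first for labelled constraint systems and then pass to graphs.

\subsection{Constraint systems}

Write the configuration of $\T$ at time $t$ as a map $c_t$ from $\mathbb Z$ to a finite alphabet, where the scanned square also records the state. Then $c_t$ is blank outside $[-t,t]$, and $c_{t+1}(x)$ is determined by $c_t(x-1),c_t(x),c_t(x+1)$. For $i,j\ge0$, put
\[
\omega(i,j)=
\begin{cases}
c_t\bigl(\frac{i-j}2\bigr)&\text{if }i+j=2t,\\[2pt]
\bigl(c_t(\frac{i-j-1}2),\,c_t(\frac{i-j+1}2)\bigr)&\text{if }i+j=2t+1.
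\end{cases}
\]
These entries lie in a finite alphabet $\Sigma$. Put $\omega(i,j)=*$ when a coordinate is negative. From $\T$ we can compute a function $f$ such that
\[
\omega(i,j)=f\bigl(\omega(i-1,j),\omega(i,j-1)\bigr)\qquad\text{for all }i,j\ge0\text{ with }(i,j)\ne(0,0).
\]
Indeed, an odd diagonal pairs up consecutive symbols, an even diagonal applies the transition rule to two overlapping pairs, and $*$ is read as blank. Call an element of $\Sigma$ \emph{final} if it is a single symbol recording the halting state. Then $\T$ halts if and only if some $\omega(i,j)$ is final.

A \emph{system} has finitely many labelled vertices, of two kinds. A \emph{palette vertex} has label $1$, $2$ or $3$. A \emph{cell} has a label $(\sigma,\xi,\eta,\pi)\in\Sigma\times\{0,1\}^2\times\{1,2\}$. The \emph{correct label} of a position $(i,j)$ is
\[
\bigl(\omega(i,j),\ \min\{i,1\},\ \min\{j,1\},\ \pi\bigr),\qquad\text{where }\pi\equiv1+i+j\pmod2.
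\]
A cell with $\xi=\eta=0$ is an \emph{origin}, and is required to carry the correct label of $(0,0)$. The system also has a set of \emph{constraints}. Each is an ordered pair or triple of distinct vertices, of one of two forms.
\begin{itemize}
\item A \emph{rule} is a tuple $(v,x,y)$, $(v,x)$ or $(v,y)$ of cells. Its \emph{head} $v$ is not an origin. The \emph{left input} $x$ is present exactly when $\xi(v)=1$, and the \emph{lower input} $y$ is present exactly when $\eta(v)=1$. We require $\sigma(v)=f(\sigma(x),\sigma(y))$, with $*$ for an absent input. We also require $\eta(x)=\eta(v)$, $\xi(y)=\xi(v)$ and $\pi(x)=\pi(y)=3-\pi(v)$, for those inputs that are present.
\item A \emph{link} is a pair $(w,v)$ in which $w$ is a palette vertex, with label $c$ say, and one of the following holds: $v$ is a palette vertex with a different label; $v$ is a cell and $c=3$; $v$ is an origin and $c=2$; or $v$ is a cell with $\sigma(v)$ final and $c=\pi(v)$.
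\end{itemize}
The \emph{type} of a constraint is its tuple of labels, so there are finitely many types. A system is \emph{legal} if it satisfies the following conditions.
\begin{enumerate}[(L1)]
\item Every vertex lies in at most seven constraints.
\item Every cell is the head of at most one rule.
\item If $(v,x,y)$ is a rule, a rule with head $x$ has lower input $w$, and a rule with head $y$ has left input $w'$, then $w=w'$.
\end{enumerate}
Deleting constraints preserves legality. A system is \emph{colourable} if its vertices can be given three colours so that no constraint is monochromatic.

\begin{lemma}\label{lem:system}
Some legal system is not colourable if and only if $\T$ halts.
\end{lemma}

\begin{proof}
Suppose that $\omega(i_0,j_0)$ is final. Take one correctly labelled cell for each position $(i,j)$ with $0\le i\le i_0$ and $0\le j\le j_0$. Each cell other than the origin is the head of a rule whose inputs are the cells at $(i-1,j)$ and $(i,j-1)$, where these exist. For each cell, add three mutually linked palette vertices with labels $1,2,3$, and add all permitted links from them to that cell. Finally, list these triangles in any order, and link differently labelled vertices of consecutive triangles. The system is legal.

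Suppose that it has a valid colouring. After permuting the colours, every palette vertex is coloured by its label. So all cells have colour $1$ or $2$, and the origin has colour $1$. If the inputs of a cell $v$ all have colour $3-\pi(v)$, then $v$ has colour $\pi(v)$. By induction on $i+j$, every cell $v$ has colour $\pi(v)$. This violates a link at $(i_0,j_0)$.

Conversely, suppose that $\T$ does not halt, and consider any legal system. Define the \emph{derived} cells inductively: every origin is derived, and the head of a rule is derived once all its inputs are. By (L2), a derived cell other than an origin is the head of exactly one rule, and the inputs of that rule are derived.

We assign to each derived cell a position $(i,j)$ for which its label is correct, in such a way that its left and lower inputs, when present, have positions $(i-1,j)$ and $(i,j-1)$. Origins receive $(0,0)$. If $v$ has only a left input $x$, then $\eta(x)=0$. So $x$ has position $(i-1,0)$ for some $i\ge1$, and we give $v$ position $(i,0)$. The case of only a lower input is symmetric.

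If $v$ has both inputs $x$ and $y$, then $\eta(x)=\xi(y)=1$. Hence $x$ has a lower input and $y$ has a left input. By (L3) these are the same cell, with position $(i-1,j-1)$ say. Then $x$ and $y$ have positions $(i-1,j)$ and $(i,j-1)$, and we give $v$ position $(i,j)$. In each case the definition of a rule makes the label of $v$ correct. In particular, no derived cell carries a final symbol.

Colour each palette vertex by its label. Give a cell $v$ colour $\pi(v)$ if it is derived, and colour $3-\pi(v)$ otherwise. No link is monochromatic. A monochromatic rule would have either a derived head and no derived input, or an underived head and only derived inputs. Both are impossible.
\end{proof}

\subsection{From systems to graphs}

For each type $\tau$ and each position $i$ in $\tau$, choose an integer $\mu(\tau,i)\ge4$. We take all these integers to be distinct, with $\ell_\tau:=\sum_i\mu(\tau,i)$ odd for every $\tau$. Put
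\[
\ell=\max_\tau\ell_\tau,\qquad \Delta=7\ell,\qquad R=\Delta^{3\ell+1}.
\]
Note that $\ell_\tau\ge9$ for all $\tau$.

\begin{definition}
An \emph{encoding} of a system is a graph obtained as follows. The vertices of the system form an independent set, and are called \emph{terminals}. For each constraint of type $\tau$, add a new cycle of length $\ell_\tau$. Join each vertex of this cycle to exactly one terminal, so that the $i$-th terminal of the constraint has $\mu(\tau,i)$ neighbours on the cycle. A graph is \emph{admissible} if it is isomorphic to a subgraph of an encoding of a legal system.
\end{definition}

The use of odd cycles here comes from Tutte's construction~\cite{Des} of triangle-free graphs with large chromatic number.

\begin{fact}\label{fact:encoding}
An encoding is $3$-colourable if and only if its system is colourable. Every admissible graph is $3$-degenerate and $K_{3,3}$-free, has maximum degree at most $\Delta$, and has an end of degree at most $3$ in each edge.
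\end{fact}

\begin{proof}
A $3$-colouring of the terminals leaves a list of two colours at each cycle vertex. If a constraint is monochromatic, the lists on its odd cycle are equal and the colouring does not extend. Otherwise two adjacent vertices of the cycle have different lists. Give one of them a colour missing from the list of the other, and colour greedily around the cycle, ending at the other.

Every edge meets a cycle vertex, and cycle vertices have degree $3$. This gives the assertions on degeneracy and on edges, and (L1) gives the maximum degree. A copy of $K_{3,3}$ would contain a cycle vertex with all its edges. It would then contain the whole cycle, which has at least nine vertices.
\end{proof}

Let $\M$ consist of the connected graphs on at most $R$ vertices that are not admissible, but all of whose proper connected subgraphs are admissible. Then a graph is $\M$-free if and only if all its connected subgraphs on at most $R$ vertices are admissible. To test such a subgraph for admissibility, it suffices to examine systems with at most $R$ constraints and $3R$ vertices. So $\M$ is computable.

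Every $M\in\M$ has an edge. It is also $3$-degenerate. Otherwise $M$ has a connected subgraph of minimum degree at least $4$, from which we delete an edge lying on a cycle. The result is admissible, has at least nine edges, and has at most two vertices of degree at most $3$. This contradicts Fact~\ref{fact:encoding}.

The star $K_{1,\Delta+1}$ is not admissible, which gives (i). Part (ii) follows by taking an encoding of the uncolourable system in Lemma~\ref{lem:system} and applying Fact~\ref{fact:encoding}. For (iii) we need to recover a system from a graph.

\begin{lemma}\label{lem:decode}
Every $\M$-free graph $G$ with $\delta(G)\ge3$ is an encoding of a legal system.
\end{lemma}

\begin{proof}
Fix $v\in V(G)$, and let $B$ be the subgraph induced by the vertices at distance at most $3\ell$ from $v$. By (i), $|B|\le R$. So we may regard $B$ as a subgraph of an encoding $E$ of a legal system.

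Suppose that a vertex $u$ at distance at most $2\ell$ from $v$ is a cycle vertex of $E$. It has at least three neighbours in $B$ and exactly three in $E$. Hence its edges in $G$ are precisely its three edges in $E$. The same argument applies successively around its cycle, since we stay at distance less than $3\ell$ from $v$. So $B$ contains this whole cycle with all its edges to terminals, and the vertices of the cycle have degree $3$ in $G$.

A terminal of $E$ at distance less than $2\ell$ from $v$ has a neighbour in $B$, which must be a cycle vertex. By the previous paragraph, the terminal has at least four neighbours in $B$. Thus, at distance less than $2\ell$ from $v$, the cycle vertices of $E$ are exactly the vertices of degree $3$ in $G$.

As $v$ was arbitrary, the vertices of degree $3$ in $G$ induce disjoint cycles, and the remaining vertices are independent. Each cycle is attached to the remaining vertices as the cycle of a constraint. The numbers $\mu(\tau,i)$ are distinct, so the attachments determine the type of this constraint and the order of its terminals, independently of $v$ and $E$. In this way we read off constraints and labels from $G$.

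It remains to check that no terminal receives two different labels, that no two cycles give the same constraint, and that (L1)--(L3) hold. In any failure of one of these conditions, all the cycles involved have a vertex within distance $\ell+3<2\ell$ of a single terminal. Take this terminal as $v$. The same cycles, with the same types and terminals, then occur in $E$. This is impossible, since $E$ encodes a legal system.
\end{proof}

Finally, suppose that some $\M$-free graph is not $3$-colourable. A minimal such graph has minimum degree at least $3$. By Lemma~\ref{lem:decode} and Fact~\ref{fact:encoding}, it encodes a legal system that is not colourable. By Lemma~\ref{lem:system}, $\T$ halts. This proves (iii), and completes the proofs of Proposition~\ref{prop:family} and Theorems~\ref{thm:hom} and~\ref{thm:profile}. \qed

\section{Concluding remarks}\label{sec:remarks}

Our results concern the general classification problems. They do not determine the threshold of any particular small graph, such as $C_5$, and they leave open the possibility of classifications within restricted classes. In Theorem~\ref{thm:hom} the chromatic number of $H$ grows with the machine, because many triples are needed to bring $|H|$ below $4p$. Theorem~\ref{thm:profile} requires $\chi(H)\ge5$.

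\begin{ques}
Is $\dhom(H)$ computable on graphs of a fixed chromatic number? Is either $\dhom(H)$ or the chromatic profile computable on $3$-chromatic graphs?
\end{ques}

We have shown that the two parameters are uncomputable as functions of $H$. This says nothing about the arithmetic nature of their individual values.

\begin{ques}
Is there a graph $H$ for which $\dhom(H)$, or some $\delta_\chi(H,k)$, is an uncomputable real number?
\end{ques}

\end{document}
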